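\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\rm\bf C}}
\newcommand{\RR}{{\rm\bf R}}
\newcommand{\QQ}{{\rm\bf Q}}
\newcommand{\ZZ}{{\rm\bf Z}}
\newcommand{\NN}{{\rm\bf N}}
\newcommand{\liea}{{\mathfrak a}}
\newcommand{\lieb}{{\mathfrak b}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\lieh}{{\mathfrak h}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\liel}{{\mathfrak l}}
\newcommand{\lien}{{\mathfrak n}}
\newcommand{\liep}{{\mathfrak p}}
\newcommand{\lieq}{{\mathfrak q}}
\newcommand{\liet}{{\mathfrak t}}
\newcommand{\lieu}{{\mathfrak u}}
\newcommand{\liev}{{\mathfrak v}}
\newcommand{\Cdf}{{\mathcal C}_{\rm df}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
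\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Algebraic Characters and Discrete Branching Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $(\lieg,K)$-module of finite length whose restriction to a reductive subgroup is discretely decomposable with finite multiplicities. We show that relative algebraic characters compute this restriction, without any regularity or growth hypothesis. It follows that the constituents form finitely many translation families, and that their multiplicities are piecewise quasi-polynomial in the parameters of both groups. As an application we prove Januszewski's conjecture on the polynomial growth of multiplicities, with the Gelfand--Kirillov dimension as exponent.
\end{abstract}

\section*{Introduction}

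Kobayashi \cite{Ko94,Ko98} singled out the discretely decomposable restrictions as those branching problems for real reductive groups $G'\subseteq G$ which may be posed entirely in terms of $(\lieg,K)$-modules. For linear groups, the question of when a restriction is of this kind has recently been settled by Kitagawa \cite{Ki24,Ki26}. The present paper is about the multiplicities.

Januszewski \cite{J} approaches them through algebraic characters. The character $c_\lieq(X)$ is the Euler characteristic of the cohomology of the nilpotent radical of a parabolic subalgebra $\lieq$, divided by a Weyl denominator. It is compatible with restriction, but only after a localization, which has a large kernel. His main result on branching \cite[Theorem 5.1]{J} says that the restricted characters on the Cartan subgroups of $G'$ determine the multiplicities under two conditions. The multiplicities must obey a polynomial bound, and the infinitesimal characters of all constituents must keep a prescribed distance from certain hyperplanes (condition (S') of loc.\ cit.). He conjectured polynomial growth for unitary representations and symmetric pairs \cite[Conjecture 0.1]{J}, and asked for a treatment by non-minimal parabolic subalgebras.

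We give such a treatment, and it needs neither condition. Let $X$ be any $(\lieg,K)$-module of finite length whose restriction to $(\lieg',K')$ is discretely decomposable with finite multiplicities. We do not assume that $X$ is unitary or that $G'$ is symmetric. Our results are the following.
\begin{itemize}
\item[(C)] {\em Character formula.} Let $\lieq'=\liel'+\lien'$ and $\lieq=\liel+\lien$ be the real parabolic subalgebras of $\lieg'$ and $\lieg$ defined by the same hyperbolic element. Then, with no localization,
$$
\sum_q(-1)^q[H_q(\lien';X)]\;=\;\sum_{k\geq0}[S^k(\lien/\lien')]\cdot\sum_q(-1)^q[H_q(\lien;X)].
$$
All multiplicities are determined by the restrictions of finitely many characters $c_{\lieq_i}(X)$ to groups $(L_i'\cap K')\times A_i'$, each the product of a compact group and a vector group (Theorems \ref{thm:relative} and \ref{thm:formula}).
\item[(Q)] {\em Quasi-polynomiality.} The constituents of $X$ lie in finitely many translation families $Y(\mu)$. If $X$ also moves in its translation family $X(\xi)$, the multiplicity of $Y(\mu)$ in $X(\xi)$ is a piecewise quasi-polynomial function of $(\xi,\mu)$ (Theorem \ref{thm:quasi}).
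\item[(P)] {\em Polynomial growth.} The number of constituents with infinitesimal character of norm at most $t$, counted with multiplicity, is $O(t^{\Dim X})$. This exponent cannot be lowered in general, and the conjecture of \cite{J} follows (Theorem \ref{thm:growth} and Corollary \ref{cor:conjecture}).
\end{itemize}

An example shows why the Borel subalgebras have to be given up. Embed $G'=\SL_2(\RR)$ diagonally in $G=G'\times G'$, and write $\pi_m^\pm$ for the (limits of) discrete series with lowest $\SO(2)$-type $\pm m$. The characters of $\pi_1^+$ and $\pi_1^-$ agree on the split Cartan subgroup and differ by a sign on the compact one. Hence the two modules $X^\pm=\pi_1^\pm\boxtimes\pi_1^\pm$ have the same restricted character on every Cartan subgroup of $G'$, although
$$
X^\pm|_{G'}\;=\;\bigoplus_{k\geq0}\pi_{2+2k}^\pm .
$$
So condition (S') cannot simply be deleted from the theorem of \cite{J}.

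The split direction is nevertheless harmless. If $T$ denotes the class of the root in $\lien'$, then (C) reads
$$
\sum_q(-1)^q[H_q(\lien';X^\pm)]\;=\;T\cdot(1+T+T^2+\cdots),
$$
and $T^{1+k}$ is the contribution of $\pi^\pm_{2+2k}$. The $\SO(2)$-types then supply the sign. The general mechanism is the same. All constituents of $X$ inherit one bound for the growth of their matrix coefficients, so their exponents lie in one half space. On series supported in a half space, the Weyl denominator of a real parabolic subalgebra is invertible. If $G'$ has a compact Cartan subgroup, one of the data in (C) is $X|_{K'}$ itself. Thus (C) reduces non-compact branching problems to compact ones; it does not replace Blattner formulae.

Special cases of (Q) are known from formulae involving partition functions. These concern compact groups \cite{He}, the $K$-types of the discrete series \cite{HS75}, and admissible restrictions of the discrete series, due to Duflo and Vargas \cite{DV}. See \cite{MS} for generalized Verma modules. Oshima \cite{Os} determined the discrete branching laws of the modules $A_\lieq(\lambda)$ for symmetric pairs. To our knowledge, (C), (Q) and (P) are new for general $X$. Kobayashi \cite{Ko26} proved that multiplicities for the pairs $(\mathfrak o_{n+1},\mathfrak o_n)$ are constant between explicit walls. His theorem concerns smooth representations and assumes no discreteness, so it is complementary to (Q).

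The formalism of characters and its behaviour under restriction and translation are taken from \cite{J}. Expanding the inverse of a Weyl denominator in the split direction is an idea from Hecht and Schmid's study of a single module \cite{HS83}. The finiteness statements in Propositions \ref{prop:bounds}(b) and \ref{prop:symmetric} belong to the work of Zhu--Liang and Kitagawa. We include short proofs and claim no novelty for these statements.

After a preliminary section, we establish the uniform bounds in the first section and prove (C) in the second. The third section recovers multiplicities from Weyl numerators, uniformly in translation families. Sections four and five contain (Q) and (P). A summation lemma used there is postponed to the last section.

\section*{Notation and terminology}

Our general reference is \cite{KV}.

\subsection*{Reductive pairs}

Let ${\bf G}'\subseteq{\bf G}$ be connected reductive algebraic groups over $\RR$. Let $G$ be a finite central covering of an open subgroup of ${\bf G}(\RR)$, and $G'$ an open subgroup of the preimage of ${\bf G}'(\RR)$ in $G$. Both groups are in Harish-Chandra's class. A Cartan involution $\theta$ of $\bf G$ preserving ${\bf G}'$ gives reductive pairs $(\lieg',K')\subseteq(\lieg,K)$ and a decomposition $\lieg=\liek+\liep$. Lie algebras are complex, the index $0$ marks real forms, and a prime refers to $G'$. Whatever we state for $G'$ alone applies to every group of this type, in particular to $G$.

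We fix an invariant and $\theta$-invariant form $\langle\cdot,\cdot\rangle$ on $\lieg$, positive definite on $\liep_0$ and negative definite on $\liek_0$. We write $\Lambda'$ and $W'$ for the character lattice and the Weyl group of a maximal torus of ${\bf G}'$, and identify different maximal tori by fixed inner isomorphisms. Infinitesimal characters are parametrized by $\lambda\in\Lambda'\otimes\CC$ modulo $W'$. Real and imaginary parts refer to $\Lambda'\otimes\RR$, and $|\lambda|^2=|\re\lambda|^2+|\im\lambda|^2$. An {\em algebraic} module is a finite-dimensional rational representation of the complexified algebraic group.

An element $a\in\liep_0'$ defines a real parabolic subalgebra $\lieq=\liel+\lien$. Here $\liel$ is the kernel of ${\rm ad}\,a$ and $\lien$ is the sum of its positive eigenspaces. Intersection with $\lieg'$ gives $\lieq'=\liel'+\lien'$. The centralizers $L'\subseteq L$ of $a$ again satisfy our assumptions.

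\subsection*{$(\lieg,K)$-modules}

Infinitesimal characters of reducible modules are understood in the generalized sense. By Harish-Chandra, only finitely many irreducibles have a given infinitesimal character. We write $m_Y(V)$ for the multiplicity of an irreducible $Y$ as a composition factor of $V$. As in \cite{J}, $\Cdf(\lieg',K')$ is the category of discretely decomposable modules with finite multiplicities. Its objects are the modules $V=\bigoplus_\lambda V_\lambda$ whose $Z(\lieg')$-primary components $V_\lambda$ have finite length. It is closed under subquotients and extensions. We call a $(\lieg,K)$-module {\em $G'$-admissible} if it has finite length and its restriction lies in $\Cdf(\lieg',K')$.

Let $R(G')$ be the group of all formal sums, finite or not, of irreducible $(\lieg',K')$-modules with integer coefficients. An object $V$ of $\Cdf(\lieg',K')$ has the class $[V]=\sum m_Y(V)[Y]$.

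Suppose $Y$ has finite length and infinitesimal character $\lambda$, and $F$ is algebraic. By a theorem of Kostant \cite[Theorem 7.133]{KV}, $Y\otimes F$ has finite length, and its infinitesimal characters are of the form $\lambda+\nu$ with $\nu$ a weight of $F$. Hence $\Cdf(\lieg',K')$ is stable under $\otimes F$, and $[F]$ acts on $R(G')$. We put
$$
D(F)\;:=\;\sum_p(-1)^p[{\textstyle\bigwedge^p}F].
$$

A $(\lieg,K)$-module $X$ of finite length has a filtration $X^n=U_n(\lieg)X^0$, where $X^0$ is a finite-dimensional $K$-stable generating subspace. Then $\gr X$ is a finitely generated $S(\liep)$-module, and $\dim X^n=O(n^{\Dim X})$, where $\Dim X$ is the Gelfand--Kirillov dimension. The Koszul homology of $\gr X$ is finite-dimensional. Therefore
\begin{equation}\label{eq:koszul}
\sum_p(-z)^p[{\textstyle\bigwedge^p}\liep]\cdot\sum_n z^n[\gr^nX]\quad\text{is a polynomial in $z$,}
\end{equation}
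with virtual finite-dimensional $K$-modules as coefficients.

\subsection*{Lie algebra homology}

We write $\chi_\lieu(V)=\sum_q(-1)^q[H_q(\lieu;V)]$. The algebraic character of \cite{J} is $c_\lieq(X)=\chi_\lien(X)/D(\lien)$, taken in the localization at $D(\lien)$; cf.\ Proposition 1.5 of loc.\ cit. We need the following facts about a $(\lieg',K')$-module $Y$ of finite length.
\begin{itemize}
\item[(H1)] The $(\liel',L'\cap K')$-modules $H_q(\lien';Y)$ have finite length \cite[\S2]{HS83}. If $Y$ has infinitesimal character $\lambda$ and $\lieu$ is the nilpotent radical of any parabolic subalgebra, then the infinitesimal characters of $H_q(\lieu;Y)$ lie in $W'\lambda+\rho(\lieu)$ (Casselman--Osborne, \cite[Theorem 7.56]{KV}).
\item[(H2)] For every eigenvalue $s$ of $a$ on $H_q(\lien';Y)$ there is an eigenvalue $s_0$ of $a$ on $H_0(\lien';Y)$ with $s-s_0\geq0$ \cite[Proposition 2.32]{HS83}.
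\item[(H3)] Let $\lieq'$ be a minimal real parabolic subalgebra. Then $H_0(\lien';Y)\neq0$ if $Y\neq0$ (Casselman). On the positive chamber of the split component, the $K'$-finite matrix coefficients of $Y$ have expansions $\phi(\exp(-x))=\sum_\nu p_\nu(x)e^{-\nu(x)}$ with polynomials $p_\nu$. The leading exponents $\nu$ are the minimal weights of $H_0(\lien';Y)$, where weights are ordered by adding sums of positive roots (Mili\v ci\'c \cite{Mi}; see also \cite{CM} and \cite[\S6]{HS83}). Consequently, if every $\phi$ satisfies $\phi(\exp x)=O(e^{d|x|})$, then every weight $\nu$ of $H_0(\lien';Y)$ satisfies $\re\nu(x)\geq-d|x|$ on the closed positive chamber.
\end{itemize}
By (H1) the functors $H_q(\lien';\cdot)$ preserve $\Cdf$, and $\chi_{\lien'}$ extends to a map $R(G')\to R(L')$.

The next lemma is the argument of \cite[Proposition 1.7]{J}.

\begin{lemma}\label{lem:euler}
Let $\lieu_1\subseteq\lieu_2$ be nilpotent subalgebras normalized by a $\theta$-stable subgroup $M$ of our type, and algebraic as $M$-modules. Let $V$ carry compatible actions of $\lieu_2$ and of the pair attached to $M$. If all $H_q(\lieu_1;V)$ lie in the category $\Cdf$ of this pair, then so do all $H_q(\lieu_2;V)$, and
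$$
\chi_{\lieu_2}(V)=D(\lieu_2/\lieu_1)\cdot\chi_{\lieu_1}(V).
$$
\end{lemma}

\begin{proof}
The Hochschild--Serre spectral sequence for a subalgebra converges to $H_{p+q}(\lieu_2;V)$ and has first term $H_q(\lieu_1;F_p\otimes V)$, where $F_p=\bigwedge^p(\lieu_2/\lieu_1)$. The filtration $F_p\supseteq\lieu_1F_p\supseteq\cdots$ is finite and $M$-stable, and $\lieu_1$ acts trivially on its quotients. Hence the first term lies in $\Cdf$, and its Euler characteristic in $q$ is $[F_p]\cdot\chi_{\lieu_1}(V)$.
\end{proof}

\subsection*{Weyl numerators}

Let $H'=T'A'$ be a $\theta$-stable Cartan subgroup of $G'$, with $T'=H'\cap K'$ and $A'=\exp\liea_0'$. We write $\widehat H'$ for the set of irreducible $(\lieh',T')$-modules. The lattice $\Lambda'$ acts freely on it by $\gamma\mapsto\gamma\otimes e^\mu$, and only finitely many $\gamma$ have a given differential $d\gamma$.

Choose $a\in\liea_0'$ such that no non-zero weight of $\liea'$ in $\lieg$ vanishes on $a$. Then $\liea'$ is central in $\liel$, and all roots of $\lieh'$ in $\liel'$ are imaginary. Choose a Borel subalgebra $\lieh'+\liev$ of $\liel'$. It is $\theta$-stable, and $\lieu'=\liev+\lien'$ is the nilpotent radical of a Borel subalgebra of $\lieg'$.

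\begin{lemma}\label{lem:compact}
Let $Z$ be an $(\liel',L'\cap K')$-module with finite $L'\cap K'$-multiplicities $m_\delta(Z)$, on which $\liea'$ acts by a character $\nu$. Then the $H_q(\liev;Z)$ lie in $\Cdf(\lieh',T')$, and
$$
\chi_\liev(Z)=\sum_\delta m_\delta(Z)\,D(\liev)\,[\delta|_{T'}\otimes e^\nu].
$$
Each $\gamma\in\widehat H'$ occurs in $D(\liev)[\delta|_{T'}\otimes e^\nu]$ for only finitely many $\delta$.
\end{lemma}

\begin{proof}
The algebra $\liet'+(\liev\cap\liek)$ is a Borel subalgebra of $\liel'\cap\liek$. By Kostant's theorem, a given $T'$-type occurs in $H_\bullet(\liev\cap\liek;\delta)$ for only finitely many $\delta$. The Euler characteristic of this homology is $D(\liev\cap\liek)[\delta|_{T'}]$. Sum over $\delta$ and apply Lemma \ref{lem:euler} to $\liev\cap\liek\subseteq\liev$.
\end{proof}

With (H1) we see that $\chi_\liev$ takes modules of finite length to finite sums, and extends to a map $R(L')\to R(H')$. We fix a finite list of data $(H_i',a_i,\liev_i)$ as above. It is to contain a representative of every conjugacy class of Cartan subgroups and, for each of these, an element of every chamber cut out in $\liea_0'$ by the roots of $\lieg'$. The {\em Weyl numerators} are the maps
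$$
N_i\;:=\;\chi_{\lieu_i'}\;=\;\chi_{\liev_i}\circ\chi_{\lien_i'}:\;R(G')\to R(H_i').
$$
We write $N_i(V;\gamma)$ for the coefficient of $\gamma$ in $N_i(V)$. An algebraic module $F$ has a filtration on whose quotients the nilpotent radical acts trivially. Hence $\chi_{\liev_i}$ and $N_i$ commute with multiplication by $[F]$.

For linear groups the following is \cite[Theorem 3.5]{J}.

\begin{proposition}\label{prop:independence}
A virtual $(\lieg',K')$-module $Y$ of finite length with $N_i(Y)=0$ for all $i$ is zero.
\end{proposition}

\begin{proof}
Fix $i$ and decompose $Z=\chi_{\lien'}(Y)=\sum_\nu Z_\nu$ according to the characters of $\liea'$. Then $\chi_\liev(Z_\nu)=0$ for each $\nu$. By Harish-Chandra \cite{HC}, the series $\sum_\delta m_\delta(Z_\nu)\,{\rm tr}\,\delta$ converges to a distribution on $L'\cap K'$ which agrees with the global character $\Theta_{Z_\nu}$ at the regular elements of $L'$. Conjugation $(L'\cap K')\times T'\to L'\cap K'$ is submersive at such elements, so the series also converges to $\Theta_{Z_\nu}$ on the regular part of $T'$. Multiplying by $D(\liev)$ and using Lemma \ref{lem:compact}, we find that $\Theta_Z$ vanishes on the regular part of $H'$.

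By Osborne's conjecture \cite[Theorem 3.6]{HS83}, we have $\Theta_Y=\Theta_Z/D(\lien')$ at the regular elements $t\exp(-x)$ with $t\in T'$ and $x$ in the chamber of $a$. As $i$ varies, the conjugates of these elements are dense in $G'$. Harish-Chandra's regularity theorem gives $\Theta_Y=0$, and the linear independence of characters gives $Y=0$.
\end{proof}

\section{Uniform bounds for restrictions}

The estimates of this section hold for all constituents of a restriction simultaneously.

\begin{proposition}\label{prop:bounds}
Let $X$ be $G'$-admissible.
\begin{itemize}
\item[(a)] The $\lambda$ with $X_\lambda\neq0$ lie in finitely many cosets of $\Lambda'$.
\item[(b)] Every $K'$-type has finite multiplicity in $X$.
\item[(c)] For $a\in\liep_0'$, the real parts of the eigenvalues of $a$ on $H_\bullet(\lien';X)$ are bounded below.
\end{itemize}
\end{proposition}

Part (b) is due to Zhu and Liang \cite{ZL} in the unitary case, and to Kitagawa \cite[Theorem 10]{Ki24} in general.

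\begin{proof}
By the long exact homology sequence we may assume that $X$ is irreducible. We have $X=U(\lieg)Y$ for a $(\lieg',K')$-submodule $Y$ of finite length. So $X$ is a union of quotients of the modules $U_n(\lieg)\otimes Y$, and (a) follows from Kostant's theorem.

Embed $X$ into a principal series $\pi$, and give it the inner product $(\cdot,\cdot)$ of the compact picture. The operators $\pi(g)$ differ from those of a unitary principal series by multiplication with positive functions on $K$. Therefore there is a $d\geq0$ such that for all $x\in\liep_0$
\begin{equation}\label{eq:growth}
\|\pi(\exp x)\|\leq e^{d|x|},\qquad \pi(x)=J_x+B_x,\qquad\|B_x\|\leq d|x|,
\end{equation}
where $J_x$ is skew-hermitian on smooth vectors and $B_x$ is bounded and hermitian. For a unit vector $v\in X$ this gives
$$
\re(\pi(x)^2v,v)=\re((J_x+B_x)v,(-J_x+B_x)v)=\|B_xv\|^2-\|J_xv\|^2\leq d^2|x|^2 .
$$

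Let $\Omega=\sum x_j^2-\sum y_j^2$ be the Casimir operator of $\lieg'$, written in orthonormal bases of $\liep_0'$ and $\liek_0'$. Let $c_\delta$ be the scalar by which $-\sum y_j^2$ acts on a $K'$-type $\delta$. If $\delta$ occurs in $X_\lambda$, take for $v$ an eigenvector of $\Omega$ of type $\delta$ in $X_\lambda$. Its eigenvalue is $\langle\lambda,\lambda\rangle-|\rho'|^2$, whence
$$
|\re\lambda|^2-|\im\lambda|^2-|\rho'|^2\;\leq\;d^2\dim\liep'+c_\delta .
$$
By (a), $|\im\lambda|$ is bounded and $\lambda$ lies in a finite union of lattice cosets. So $\delta$ occurs in only finitely many $X_\lambda$. Each of these has finite length, and (b) follows.

For (c), put $Y=X_\lambda$. The $K'$-isotypic components of $Y$ are finite-dimensional and mutually orthogonal. So the functionals $(\cdot,w)$ with $w\in Y$ exhaust the $K'$-finite dual of $Y$. For $v,w\in Y$ the function $g\mapsto(\pi(g)v,w)$ is analytic on $G$, because $v$ and $w$ are $K$-finite. Its restriction to $G'$ has the Taylor expansion and the $K'$-equivariance of the corresponding matrix coefficient of $Y$, so the two are equal. By \eqref{eq:growth}, all matrix coefficients of $Y$ are $O(e^{d|x|})$, with $d$ independent of $\lambda$.

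Choose a minimal real parabolic subalgebra of $\lieg'$ whose closed positive chamber contains $a$. Its nilpotent radical is $\lien_m'=\lien'+(\lien_m'\cap\liel')$. Let $s$ be an eigenvalue of $a$ on $H_0(\lien';Y)$. The generalized eigenspace is a non-zero $(\liel',L'\cap K')$-module of finite length, so by (H3) it has non-zero $\lien_m'\cap\liel'$-coinvariants. Thus $s$ is an eigenvalue of $a$ on $H_0(\lien_m';Y)$, and (H3) gives $\re s\geq-d|a|$. By (H2) the same bound holds in all degrees. Homology commutes with the direct sum over $\lambda$, and (c) follows.
\end{proof}

\section{Algebraic characters and restriction}

Fix $a\in\liep_0'$. It acts by a scalar on every irreducible $(\liel',L'\cap K')$-module. Let $R^+(L')\subseteq R(L')$ consist of the formal sums on whose support the real part of this scalar is bounded below. If $F$ is an algebraic module on which $a$ has positive eigenvalues, then
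$$
S(F)\;:=\;\sum_{k\geq0}[S^kF]
$$
acts on $R^+(L')$, since only finitely many $k$ contribute to each coefficient. The Koszul complex shows that $S(F)$ is inverse to $D(F)$. In particular, localization at $D(F)$ is injective on $R^+(L')$. The same remarks apply to any other subgroup of $L'$ with central element $a$ that occurs below.

\begin{theorem}\label{thm:relative}
Let $X$ be $G'$-admissible and $a\in\liep_0'$. Then the $(\liel,L\cap K)$-modules $H_q(\lien;X)$ are $L'$-admissible, and in $R^+(L')$
$$
\chi_{\lien'}(X)\;=\;S(\lien/\lien')\cdot\chi_\lien(X)|_{L'} .
$$
\end{theorem}

\begin{proof}
By (H1) for $G$, the $H_q(\lien;X)$ have finite length. By (H1) for $G'$, the $H_q(\lien';X)$ lie in $\Cdf(\liel',L'\cap K')$. Lemma \ref{lem:euler} for $\lien'\subseteq\lien$ now gives the first assertion, together with
$$
\chi_\lien(X)|_{L'}=D(\lien/\lien')\cdot\chi_{\lien'}(X).
$$
Proposition \ref{prop:bounds}(c) says that $\chi_{\lien'}(X)$ lies in $R^+(L')$. We may therefore multiply by $S(\lien/\lien')$.
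\end{proof}

Now take $a=a_i$. For an $L_i'\cap K'$-type $\delta$ and a character $\nu$ of $\liea_i'$ put
$$
b_i(\delta,\nu)\;:=\;\sum_q(-1)^q\,m_\delta\bigl(H_q(\lien_i;X)_\nu\bigr),
$$
where the index $\nu$ denotes the generalized weight space. The multiplicities are finite by Theorem \ref{thm:relative} and Proposition \ref{prop:bounds}(b) for the pair $L_i'\subseteq L_i$. Only finitely many $\nu$ occur, since $\liea_i'$ is central in $\liel_i$. The restriction of $c_{\lieq_i}(X)$ to $(L_i'\cap K')\times A_i'$ is the fraction with numerator $\sum b_i(\delta,\nu)[\delta\otimes e^\nu]$ and denominator $D(\lien_i)$. By the remarks above, the fraction determines this numerator.

\begin{theorem}\label{thm:formula}
For every $G'$-admissible $X$ and every $i$ we have
\begin{equation}\label{eq:formula}
N_i(X)\;=\;S(\lien_i/\lien_i')\cdot\sum_{\delta,\nu}b_i(\delta,\nu)\,D(\liev_i)\,[\delta|_{T_i'}\otimes e^\nu].
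\end{equation}
The restrictions of the characters $c_{\lieq_i}(X)$ to the groups $(L_i'\cap K')\times A_i'$ determine the multiplicity of every irreducible $(\lieg',K')$-module in $X$.
\end{theorem}

\begin{proof}
Apply $\chi_{\liev_i}$ to Theorem \ref{thm:relative}. This map preserves the eigenvalues of $a_i$ and commutes with multiplication by algebraic modules. Hence it commutes with $S(\lien_i/\lien_i')$. Lemma \ref{lem:compact}, applied to the $(\liel_i,L_i\cap K)$-composition factors of the $H_q(\lien_i;X)$, gives \eqref{eq:formula}.

By (H1), $N_i(X_\lambda)$ is the part of $N_i(X)$ supported on the finite set
$$
\Gamma_i(\lambda)\;:=\;\{\gamma\in\widehat H_i'\mid d\gamma\in W'\lambda+\rho(\lieu_i')\}.
$$
These parts determine $[X_\lambda]$ by Proposition \ref{prop:independence}.
\end{proof}

\section{Translation functors}

We now make the last step of the preceding proof uniform in $\lambda$. Let $\Lambda'_\lambda$ be the set of $\mu\in\Lambda'$ such that
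$$
{\rm sgn}\langle\lambda+\mu,\alpha^\vee\rangle={\rm sgn}\langle\lambda,\alpha^\vee\rangle\in\{-1,0,1\}
$$
for every root $\alpha$ of $\lieg'$ with $\langle\lambda,\alpha^\vee\rangle\in\ZZ$. Then $\mu\in\Lambda'_\lambda$ implies $-\mu\in\Lambda'_{\lambda+\mu}$. There are finitely many sign patterns, so every coset of $\Lambda'$ is a finite union of sets $\lambda+\Lambda'_\lambda$.

Let $F^\mu$ be the irreducible algebraic module with extreme weight $\mu$. For $Y$ of finite length with infinitesimal character $\lambda$, the {\em translation family} of $Y$ consists of the modules
$$
Y(\mu)\;:=\;\psi_\lambda^{\lambda+\mu}(Y)\;=\;(Y\otimes F^\mu)_{\lambda+\mu},\qquad\mu\in\Lambda'_\lambda .
$$
The translation principle rests on the following lemma of Jantzen, cf.\ \cite[\S7.5]{Hu}. For $\mu\in\Lambda'_\lambda$, the only weight $\nu$ of $F^\mu$ with $\lambda+\nu\in W'(\lambda+\mu)$ is $\nu=\mu$. (The reference treats the integral Weyl group. This suffices, because $\nu-\mu$ lies in the root lattice.)

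For $\gamma\in\Gamma_i(\lambda)$ fix $w_\gamma\in W'$ with $d\gamma=w_\gamma\lambda+\rho(\lieu_i')$, and put $\gamma(\mu):=\gamma\otimes e^{w_\gamma\mu}$. The next lemma is the translation principle of Jantzen and Zuckerman, in the form of \cite[\S2]{J}.

\begin{lemma}\label{lem:translation}
Let $\mu\in\Lambda'_\lambda$. Then $\gamma\mapsto\gamma(\mu)$ is a bijection $\Gamma_i(\lambda)\to\Gamma_i(\lambda+\mu)$, and
$$
N_i(Y(\mu);\gamma(\mu))=N_i(Y;\gamma).
$$
The functors $\psi_\lambda^{\lambda+\mu}$ and $\psi_{\lambda+\mu}^\lambda$ induce mutually inverse bijections on irreducibles.
\end{lemma}

\begin{proof}
For a weight $\nu$ of $F^\mu$, the element $\gamma\otimes e^\nu$ lies in $\Gamma_i(\lambda+\mu)$ if and only if $\lambda+w_\gamma^{-1}\nu\in W'(\lambda+\mu)$. This means $\nu=w_\gamma\mu$, a weight of multiplicity one. In particular $\gamma(\mu)$ does not depend on the choice of $w_\gamma$, and the same construction for $-\mu$ is inverse to it. The identity of numerators now follows from $N_i(Y\otimes F^\mu)=N_i(Y)[F^\mu]$. By Proposition \ref{prop:independence}, the two exact functors induce mutually inverse maps of Grothendieck groups. So they kill no non-zero module and preserve length.
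\end{proof}

\begin{proposition}\label{prop:inversion}
Let $Y$ be irreducible with infinitesimal character $\lambda$. There are rational numbers $r_{i,\gamma}$ such that for all $V$ in $\Cdf(\lieg',K')$ and all $\mu\in\Lambda'_\lambda$
\begin{equation}\label{eq:inversion}
m_{Y(\mu)}(V)\;=\;\sum_i\sum_{\gamma\in\Gamma_i(\lambda)}r_{i,\gamma}\,N_i(V;\gamma\otimes e^{w_\gamma\mu}).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:independence}, the numerators embed the rational Grothendieck group of finite length modules with infinitesimal character $\lambda$ into $\bigoplus_i\QQ^{\Gamma_i(\lambda)}$. Extend the linear form $m_Y$ to the latter space. This gives \eqref{eq:inversion} for $\mu=0$. For general $\mu$, apply this case to $\psi_{\lambda+\mu}^\lambda(V_{\lambda+\mu})$ and use Lemma \ref{lem:translation}.
\end{proof}

Together, \eqref{eq:formula} and \eqref{eq:inversion} form a multiplicity formula whose constants $r_{i,\gamma}$ depend only on $G'$ and on the family of $Y$.

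\section{Multiplicities in translation families}

A {\em cell} in a lattice $\Gamma$ is a subset defined by finitely many inequalities $\ell(x)\geq c$ and congruences $\ell(x)\equiv c\pmod m$, with $\ell\in\Hom(\Gamma,\ZZ)$ and $c,m\in\ZZ$, $m>0$. The sets $\Lambda'_\lambda$ are cells. Every cell is a finite disjoint union of {\em simple} cells $x_0+\NN\eta_1+\cdots+\NN\eta_r$ with linearly independent $\eta_j$ \cite{ES}.

A function on a cell is {\em piecewise quasi-polynomial} if its domain has a finite partition into cells on each of which it agrees with a polynomial. This property is preserved by sums, products, pullback along affine maps of lattices, and extension by zero along injective affine maps. We call a function $f$ on $\widehat H'\times\Gamma$ piecewise quasi-polynomial if it is supported over finitely many $\Lambda'$-orbits and each function $(\mu,x)\mapsto f(\gamma\otimes e^\mu,x)$ is piecewise quasi-polynomial. We apply the same term to a formal series if its coefficient function has this property.

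By Lemma \ref{lem:sum} and Corollary \ref{cor:geometric} below, the class is also stable under summation over a variable and under multiplication by a geometric series, provided the sums involved are finite.

\begin{proposition}\label{prop:numerator}
If $X$ is $G'$-admissible, then each $N_i(X)$ is piecewise quasi-polynomial on $\widehat H_i'$.
\end{proposition}

\begin{proof}
We drop the index $i$. Let $Z$ be an $(\liel,L\cap K)$-composition factor of some $H_q(\lien;X)$, and let $\nu$ be the character by which $\liea'$ acts on it. We regard $\gr^nZ$ as an $(\lieh',T')$-module, with $\liea'$ acting by $\nu$. As $\liea'$ centralizes $\liel$, the space $\liel\cap\liep$ is an algebraic $H'$-module. If $\beta$ runs through its weights, then \eqref{eq:koszul} for $L$ gives
$$
D(\liev)\sum_nz^n[\gr^nZ]\;=\;Q(z)\prod_\beta(1-ze^\beta)^{-1},
$$
where $Q(z)$ has finite support in $\widehat H'\times\ZZ$. By Corollary \ref{cor:geometric}, the coefficient $f(\gamma,n)$ of $z^n[\gamma]$ in this series is piecewise quasi-polynomial.

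Fix $\gamma$. By Lemma \ref{lem:compact}, only finitely many $L'\cap K'$-types contribute to $f(\gamma,\cdot)$. Each has finite multiplicity in $Z$, by Theorem \ref{thm:relative} and Proposition \ref{prop:bounds}(b). So $f(\gamma,\cdot)$ has finite support, and $\sum_nf(\gamma,n)$ is the coefficient of $\gamma$ in $\chi_\liev(Z)$. By Lemma \ref{lem:sum}, $\chi_\liev(Z)$ is piecewise quasi-polynomial.

The sum in \eqref{eq:formula} is a finite signed sum of such $\chi_\liev(Z)$. The factor $S(\lien/\lien')$ is a product of geometric series in weights which are positive on $a$. Multiplying by them one at a time involves only finite sums, since the eigenvalues of $a$ stay bounded below. Corollary \ref{cor:geometric} concludes the proof.
\end{proof}

We write $\Lambda$, $W$, $\Lambda_\kappa$ and $X(\xi)$ for the analogues for $G$ of the objects in the previous section.

\begin{theorem}\label{thm:quasi}
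Let $X$ be $G'$-admissible with infinitesimal character $\kappa$. Then all $X(\xi)$, $\xi\in\Lambda_\kappa$, are $G'$-admissible, and the following hold.
\begin{itemize}
\item[(a)] There are finitely many irreducible $(\lieg',K')$-modules $Y_j$, with infinitesimal characters $\lambda_j$, such that every composition factor of the restriction of any $X(\xi)$ is of the form $Y_j(\mu)$ with $\mu\in\Lambda'_{\lambda_j}$.
\item[(b)] For every irreducible $(\lieg',K')$-module $Y$ with infinitesimal character $\lambda$, the function
$$
\Lambda_\kappa\times\Lambda'_\lambda\to\NN,\qquad(\xi,\mu)\mapsto m_{Y(\mu)}(X(\xi))
$$
is piecewise quasi-polynomial.
\end{itemize}
\end{theorem}

\begin{proof}
The module $X(\xi)$ is a summand of $X\otimes F^\xi$. So it is $G'$-admissible, and its infinitesimal characters for $\lieg'$ lie in the finitely many cosets given by Proposition \ref{prop:bounds}(a) for $X$. Cover these cosets by finitely many sets $\lambda+\Lambda'_\lambda$, and let the $Y_j$ be all irreducibles with one of these infinitesimal characters $\lambda$. Then (a) follows from Lemma \ref{lem:translation}.

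For (b) it suffices, by \eqref{eq:inversion}, to show that $(\gamma,\xi)\mapsto N_i(X(\xi);\gamma)$ is piecewise quasi-polynomial. We may let $\xi$ run through one simple cell in $\Lambda_\kappa$, so that $\xi_k=\xi_0+k_1\eta_1+\cdots+k_r\eta_r$ with $k\in\NN^r$. Put
$$
E(z)=\sum_{k\in\NN^r}z^k[X(\xi_k)],\qquad
P(z)=\prod_{j=1}^r\;\prod_{\eta\in W\eta_j}(1-z_je^\eta).
$$
The coefficients of $P(z)$ are $W$-invariant, so they are virtual algebraic ${\bf G}$-modules.

Let $N$ be one of the finitely many Weyl numerators {\em of $G$}. Lemma \ref{lem:translation} for $G$ gives
$$
N(E(z))=\sum_\gamma N(X;\gamma)\,[\gamma(\xi_0)]\prod_{j=1}^r(1-z_je^{w_\gamma\eta_j})^{-1},
$$
a finite sum. Hence $N(P(z)E(z))=P(z)N(E(z))$ is a polynomial in $z$. By Proposition \ref{prop:independence} for $G$, the series $Q(z):=P(z)E(z)$ is itself a polynomial. Its coefficients are integral combinations of classes of $G'$-admissible modules.

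Now restrict to $G'$ and apply $N_i$. This yields
$$
\sum_kz^kN_i(X(\xi_k))\;=\;N_i(Q(z))\cdot\prod_{j=1}^r\;\prod_{\eta\in W\eta_j}(1-z_je^{\eta}|_{H_i'})^{-1},
$$
where the weights $\eta$ are restricted from a maximal torus of $\bf G$ containing ${\bf H}_i'$. The first factor is piecewise quasi-polynomial on $\widehat H_i'\times\ZZ^r$ by Proposition \ref{prop:numerator}. Each multiplication by a geometric series involves finite sums, because $k\in\NN^r$. Corollary \ref{cor:geometric} completes the proof.
\end{proof}

On a simple cell, the generating series of a polynomial is a rational function. So the generating series of the multiplicities in (b) is a finite sum of expansions of rational functions. For bounded multiplicities we obtain a general form of the classical interlacing rules.

\begin{corollary}
If the function in Theorem \ref{thm:quasi}(b) is bounded, then each of its level sets is a finite union of cells.
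\end{corollary}

\begin{proof}
Refine the partition into simple cells. A polynomial which is bounded on $\NN^r$ is constant.
\end{proof}

For instance, the multiplicity of $\pi_k^+$ in $\pi_m^+\otimes\pi_n^+$ is the characteristic function of the cell $k\geq m+n$, $k\equiv m+n\pmod 2$.

\section{Applications}

\subsection*{Polynomial growth}

We write $\lambda_Y$ for the infinitesimal character of an irreducible module $Y$.

\begin{theorem}\label{thm:growth}
For every $G'$-admissible $X$ there is a constant $C$ such that for all $t\geq0$
$$
\sum_{|\lambda_Y|\leq t}m_Y(X)\;\leq\;C(1+t)^{\Dim X}.
$$
\end{theorem}

\begin{proof}
We may assume that $X$ is irreducible. Let $K^\circ$ be the identity component of $K'$, and identify $K^\circ$-types with their highest weights $\delta$.

Restrict \eqref{eq:koszul} to a maximal torus of $K^\circ$. By Corollary \ref{cor:geometric}, the weight multiplicities of $\gr^nX$ are piecewise quasi-polynomial in the weight and $n$. By Weyl's character formula, so is $m_\delta(\gr^nX)$ as a function of $(\delta,n)$. For fixed $\delta$ it has finite support in $n$, by Proposition \ref{prop:bounds}(b). Lemma \ref{lem:sum} therefore provides a $C_1$ such that $\delta$ occurs in $\gr^nX$ only for $n\leq C_1(1+|\delta|)$. Hence the $K^\circ$-types of norm at most $t$ span a subspace of $X$ of dimension $O((1+t)^{\Dim X})$.

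By Theorem \ref{thm:quasi}(a), a composition factor $Y$ with $|\lambda_Y|\leq t$ is of the form $Y_j(\mu)$ with $|\mu|\leq t+|\lambda_j|$. Fix a $K^\circ$-type $\delta_j$ of each $Y_j$. By Lemma \ref{lem:translation}, $Y_j$ is a summand of $Y\otimes(F^\mu)^*$. So $Y$ has a $K^\circ$-type in common with $\delta_j\otimes F^\mu$. The norm of this type is at most $|\delta_j|+|\mu|\leq t+C_2$, with $C_2$ independent of $Y$. Thus every composition factor counted in the theorem contributes at least one dimension to the span of the $K^\circ$-types of norm at most $t+C_2$.
\end{proof}

The exponent is attained, for example, by the discrete series of $\SL_2(\RR)^n$ restricted to $\SO(2)^n$.

\subsection*{Symmetric pairs}

For symmetric pairs the finiteness of multiplicities is automatic. In the unitary case this is Kobayashi's Conjecture C in \cite{Ko00}, and more general results in this direction are due to Kitagawa \cite{Ki24,Ki26}. The direct proof below is modelled on Kobayashi's use of associated varieties \cite{Ko98}.

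\begin{proposition}\label{prop:symmetric}
Assume that $\lieg'=\lieg^\sigma$ for an involution $\sigma$ which commutes with $\theta$ and preserves $\langle\cdot,\cdot\rangle$. If $X$ has finite length and is discretely decomposable as a $(\lieg',K')$-module, then $X$ is $G'$-admissible.
\end{proposition}

\begin{proof}
Let $\mathcal V\subseteq\liep^*\cong\liep$ be the support of $\gr X$. It consists of nilpotent elements and is stable under the connected complex group $\mathcal K$ generated by ${\rm ad}\,\liek$. A non-zero polynomial in the Casimir operator $\Omega$ of $\lieg'$ annihilates $X^0$. Hence the symbol of $\Omega$ vanishes on $\mathcal V$. Its value at $x$ is $\frac12(\langle x,x\rangle+\langle x,\sigma x\rangle)$, and $\langle x,x\rangle=0$ for nilpotent $x$. Therefore $\langle x,\sigma x\rangle=0$ on $\mathcal V$.

The complexified Iwasawa decomposition of $(\liek,\liek')$ gives a Borel subalgebra $\lieb\subseteq\liek$ with $\liek'+\lieb=\liek$ which contains a $\sigma$-stable Cartan subalgebra $\liet$ of $\liek$. Let $\mathcal O\subseteq\mathcal V$ be a non-zero $\mathcal K$-orbit. By Kostant and Rallis \cite{KR}, there is an $\mathfrak{sl}_2$-triple $(h,e,f)$ with $e\in\mathcal O$ and $h\in\liet$ dominant for $\lieb$. Let $E=\liep_{h\geq2}$ be the sum of the eigenspaces of ${\rm ad}\,h$ in $\liep$ with eigenvalue at least $2$. Since $[\liek_{h\geq0},e]=E$, we have $E\subseteq\overline{\mathcal O}$. The space $E$ is $\lieb$-stable and $\liek'+\lieb=\liek$. So the translates of $E$ under the connected subgroup $\mathcal K'\subseteq\mathcal K$ attached to $\liek'$ are dense in $\overline{\mathcal O}$.

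Polarization gives $\langle E,\sigma E\rangle=0$. The orthogonal complement of $E$ in $\liep$ is $\liep_{h\geq-1}$, so $E\subseteq\liep_{\sigma h\geq-1}$. The elements $h$ and $\sigma h$ commute, and therefore $h+\sigma h\in\liek'$ has only positive eigenvalues on $E$. Thus every homogeneous $\mathcal K'$-invariant polynomial of positive degree vanishes on $E$. It then vanishes on $\overline{\mathcal O}$, and hence on $\mathcal V$.

Consequently $S(\liep)^{\mathcal K'}$ acts on $\gr X$ through a finite-dimensional quotient. By Hilbert's finiteness theorem, each $\liek'$-isotypic component of $\gr X$ is finitely generated over this ring, hence finite-dimensional. So $X$ has finite $K'$-multiplicities, and a fortiori finite $(\lieg',K')$-multiplicities.
\end{proof}

\begin{corollary}[Conjecture 0.1 of \cite{J}]\label{cor:conjecture}
Let $(G,G')$ be a semisimple symmetric pair, where $G$ has finitely many components and $G^0$ has finite center. Let $\pi\in\widehat G$ be infinitesimally discretely decomposable under $G'$. Then there is a constant $C$ such that for all $\tau\in\widehat G'$
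$$
\dim\Hom_{G'}(\tau,\pi|_{G'})\;\leq\;C(1+|\lambda_\tau|)^{\Dim\pi}.
$$
\end{corollary}

\begin{proof}
The identity components of $G$ and $G'$ satisfy our standing assumptions, with $\bf G$ the adjoint group and $\langle\cdot,\cdot\rangle$ the Killing form. The module $X$ of $K$-finite vectors of $\pi$ has finite length for $G^0$. By Proposition \ref{prop:symmetric} it is admissible for the identity component of $G'$, and it has finite $K^\circ$-multiplicities. Its $K^\circ$-isotypic components are dense in those of $\pi$, so $X$ contains all $K^\circ$-finite vectors of $\pi$.

Let $Y$ be an irreducible $(\lieg',K^\circ)$-submodule of $\tau$. It generates $\tau$ under $G'$. Hence $\Hom_{G'}(\tau,\pi)$ embeds into $\Hom_{\lieg',K^\circ}(Y,X)$, which has dimension at most $m_Y(X)$. Now apply Theorem \ref{thm:growth}.
\end{proof}

\section{Piecewise quasi-polynomial functions}

It remains to prove the summation lemma. It is a version of the cell decomposition in Presburger arithmetic, cf.\ \cite{Wo}.

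\begin{lemma}\label{lem:sum}
Let $f$ be piecewise quasi-polynomial on $\Gamma\times\ZZ$, and assume that $f(x,\cdot)$ has finite support for every $x$. Then $x\mapsto\sum_nf(x,n)$ is piecewise quasi-polynomial. Moreover there is a constant $C$ such that $f(x,n)\neq0$ implies $|n|\leq C(1+|x|)$.
\end{lemma}

\begin{proof}
We may assume that $f$ agrees with a polynomial $p$ on a cell $\Sigma$ and vanishes elsewhere. Split $n$ into residue classes modulo a common multiple of the moduli defining $\Sigma$, and reparametrize each class by $\ZZ$. We may then assume that no congruence involves $n$.

The inequalities involving $n$ have the form $n\geq\lceil\ell_j(x)\rceil$ or $n\leq\lfloor\ell_j(x)\rfloor$, with rational affine functions $\ell_j$. These bounds are affine on each coset of a suitable sublattice of finite index. Partition the cosets into cells according to the relative order of the bounds and the validity of the conditions not involving $n$.

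Over each resulting cell, the fibres of $\Sigma$ are all empty, or all infinite, or all intervals $l(x)\leq n\leq u(x)$ with affine $l$ and $u$. In the second case the polynomial $p(x,\cdot)$ has infinitely many zeros, so $f(x,\cdot)=0$. In the third case $\sum_{n=l(x)}^{u(x)}p(x,n)$ is a polynomial in $x$ by the formula for sums of powers, and $|n|\leq\max(|l(x)|,|u(x)|)$ on the fibre.
\end{proof}

\begin{corollary}\label{cor:geometric}
Let $f$ be piecewise quasi-polynomial on $\Gamma$ and let $\beta\in\Gamma$. If for every $x$ the sum $g(x)=\sum_{k\geq0}f(x-k\beta)$ has only finitely many non-zero terms, then $g$ is piecewise quasi-polynomial.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:sum} to the function which equals $f(x-k\beta)$ for $k\geq0$ and vanishes for $k<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} W. Casselman and D. Mili\v ci\'c. Asymptotic behavior of matrix coefficients of admissible representations. {\em Duke Math. J.} 49 (1982), 869--930.

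\bibitem{DV} M. Duflo and J. A. Vargas. Branching laws for square integrable representations. {\em Proc. Japan Acad. Ser. A} 86 (2010), 49--54.

\bibitem{ES} S. Eilenberg and M. P. Sch\"utzenberger. Rational sets in commutative monoids. {\em J. Algebra} 13 (1969), 173--191.

\bibitem{HC} Harish-Chandra. The characters of semisimple Lie groups. {\em Trans. Amer. Math. Soc.} 83 (1956), 98--163.

\bibitem{HS75} H. Hecht and W. Schmid. A proof of Blattner's conjecture. {\em Invent. Math.} 31 (1975), 129--154.

\bibitem{HS83} H. Hecht and W. Schmid. Characters, asymptotics and $\lien$-homology of Harish-Chandra modules. {\em Acta Math.} 151 (1983), 49--151.

\bibitem{He} G. J. Heckman. Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups. {\em Invent. Math.} 67 (1982), 333--356.

\bibitem{Hu} J. E. Humphreys. {\em Representations of semisimple Lie algebras in the BGG category $\mathcal O$}. Amer. Math. Soc., 2008.

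\bibitem{J} F. Januszewski. Algebraic characters of Harish-Chandra modules. arXiv:1201.2447.

\bibitem{Ki24} M. Kitagawa. Cartan subalgebras for restrictions of $\lieg$-modules. Preprint, 2024.

\bibitem{Ki26} M. Kitagawa. Criteria for discrete decomposability and admissibility in the branching problem. arXiv:2609.06458.

\bibitem{KV} A. W. Knapp and D. A. Vogan. {\em Cohomological induction and unitary representations}. Princeton Univ. Press, 1995.

\bibitem{Ko94} T. Kobayashi. Discrete decomposability of the restriction of $A_\lieq(\lambda)$ with respect to reductive subgroups and its applications. {\em Invent. Math.} 117 (1994), 181--205.

\bibitem{Ko98} T. Kobayashi. Discrete decomposability of the restriction of $A_\lieq(\lambda)$ with respect to reductive subgroups III. {\em Invent. Math.} 131 (1998), 229--256.

\bibitem{Ko00} T. Kobayashi. Discretely decomposable restrictions of unitary representations of reductive Lie groups: examples and conjectures. {\em Adv. Stud. Pure Math.} 26 (2000), 99--127.

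\bibitem{Ko26} T. Kobayashi. Stability of branching multiplicities for orthogonal Gelfand pairs. arXiv:2604.22262.

\bibitem{KR} B. Kostant and S. Rallis. Orbits and representations associated with symmetric spaces. {\em Amer. J. Math.} 93 (1971), 753--809.

\bibitem{MS} T. Milev and P. Somberg. The branching problem for generalized Verma modules, with application to the pair $(so(7),{\rm Lie}\,G_2)$. arXiv:1209.3970.

\bibitem{Mi} D. Mili\v ci\'c. Asymptotic behavior of matrix coefficients of the discrete series. {\em Duke Math. J.} 44 (1977), 59--88.

\bibitem{Os} Y. Oshima. Discrete branching laws of derived functor modules. In {\em Symmetry in Geometry and Analysis}, Progr. Math., Birkh\"auser, 2025.

\bibitem{Wo} K. Woods. Presburger arithmetic, rational generating functions, and quasi-polynomials. {\em J. Symb. Log.} 80 (2015), 433--449.

\bibitem{ZL} F. Zhu and K. Liang. On a branching law of unitary representations and a conjecture of Kobayashi. {\em C. R. Math. Acad. Sci. Paris} 348 (2010), 959--962.

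\end{thebibliography}

\end{document}
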